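\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\kk}{\mathbf k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\bL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\sL}{(-\bL^{\frac12})}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bI}{\mathbf I}
\newcommand{\bK}{\mathbf K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Conn}{\mathcal{C}onn}
\newcommand{\Pair}{\mathcal{P}air}
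\newcommand{\Nil}{\mathcal{N}il}
\newcommand{\HOM}{\mathcal{H}om}
\DeclareMathOperator{\Mot}{Mot}
\newcommand{\cMot}{\overline{\Mot}}
\newcommand{\sMot}{\overline{\Mot}{}^{\lambda}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\eu}{eu}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\title[Irregular connections via stationary phase]{Motivic classes of irregular connections and Higgs bundles via stationary phase}
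\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a smooth projective curve in characteristic zero with an effective divisor. Fedorov, A.~Soibelman, and Y.~Soibelman found the motivic classes of the stacks of parabolic connections and parabolic Higgs bundles whose polar parts along the divisor have non-resonant normal forms, prescribed fully or in part. We give a shorter proof of their formulas. The class of such a stack is a motivic exponential sum over endomorphisms of parabolic bundles, and one lemma of linear algebra removes all higher order data from this sum. We also correct the range of summation in their formula for semistable connections.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Throughout, $X$ is a smooth, projective, geometrically connected curve of genus $g$ over a field $\kk$ of characteristic zero. The main result of~\cite{FSS3}, stated there as Theorems~1.12.1, 1.13.1, and~1.14.1, expresses the motivic classes of stacks of irregular connections and irregular Higgs bundles on $X$ through one explicit sum over partitions. We give a simpler proof of all three statements; see Theorem~\ref{th:Main}. The second statement needs a correction, explained in Remark~\ref{rem:Correction}.

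Like~\cite{FSS3}, we start from the published theory of regular singularities~\cite{FSS1,FSS2} and from Mellit's results on symmetric functions~\cite{MellitInt,MellitNo}. What we use from these papers is stated below. None of the results of~\cite{FSS3} is used.

\subsection{Earlier work}
Schiffmann~\cite{Sch} counted vector bundles with nilpotent endomorphisms on a curve over a finite field and deduced the number of stable Higgs bundles. Mozgovoy and Schiffmann~\cite{MS} allowed a twist by a line bundle. Mellit added parabolic structures~\cite{MellitPar} and simplified the answer~\cite{MellitInt,MellitNo}; the twisted simplification is in~\cite{MO}. The counts were lifted to motivic classes, and extended to regular singular connections, in~\cite{FSS1,FSS2}. See~\cite{Li} for Higgs bundles in positive characteristic.

For irregular singularities, the shape of the answer was predicted in~\cite{HMW,DDP}, and the only earlier proof we know is that of~\cite{FSS3}. Closest to our method is the work of Hausel, Wong, and Wyss~\cite{HWW}. They treat irregular connections on the trivial bundle on $\mathbb P^1$ by a motivic form of the Fourier transform technique of~\cite{Hausel}.

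\subsection{Parabolic bundles and their classes}
Fix a finite set $D\subset X(\kk)$ and divisors
\[
 \cD=\sum_{x\in D}n_xx,\qquad \cD'=\sum_{x\in D}m_xx,\qquad n_x>0,\quad 0\le m_x\le n_x.
\]
If $D=\emptyset$, we assume that $X$ has a divisor of degree one; this is the standing hypothesis of~\cite{FSS1}, on which the definitions in~\cite{FSS3} rely. Let $D'$ be the support of $\cD'$, viewed also as a reduced divisor. Put
\[
 e:=\deg(\cD-\cD'),\qquad \kappa:=\deg(\cD'-D'),\qquad \delta:=e+\kappa.
\]

A \emph{parabolic bundle $\bE$ of level $\cD'$} is a vector bundle $E$ together with flags of free submodules $E|_{m_xx}=E_{x,0}\supset E_{x,1}\supset\dots$ for $x\in D'$, where $E_{x,j}=0$ for large $j$. Its \emph{class} is $(\gamma,d)$, where $d=\deg E$ and $\gamma=(r,r_{x,j})$ records the ranks of $E$ and of $E_{x,j-1}/E_{x,j}$. The possible $\gamma$ form a monoid $\Gamma$. We put $\rk\gamma:=r$ and write $\gamma\le\gamma'$ if $\gamma'-\gamma\in\Gamma$. Set
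\[
 \chi(\gamma):=(2g-2+e)r^2-\kappa r+2\sum_{x\in D'}\sum_{i<j}m_xr_{x,i}r_{x,j}.
\]

\subsection{Parabolic \texorpdfstring{$\epsilon$}{epsilon}-connections}
Fix $\epsilon\in\kk$. An \emph{$\epsilon$-connection} on $E$ is a $\kk$-linear map $\nabla\colon E\to E\otimes\Omega_X(\cD)$ with $\nabla(fs)=f\nabla s+\epsilon s\otimes df$. For $\epsilon=0$ this is a Higgs field. Fix also a \emph{normal form} $\zeta$, that is, elements $\zeta_{x,j}\in\Omega_X(n_xx)/\Omega_X((n_x-m_x)x)$ for $x\in D'$ and $j>0$. If $t$ is a uniformizer at $x$, then
\[
 \zeta_{x,j}=a_{x,j}\,t^{-n_x}dt\quad\text{with } a_{x,j}\in\kk[t]/t^{m_x},
\]
and $t^{n_x}\nabla/dt$ induces a $\kk[t]/t^{m_x}$-linear operator $\theta_x$ on $E|_{m_xx}$.

\begin{definition}
The stack $\Conn_{\gamma,d}$ classifies pairs $(\bE,\nabla)$, where $\bE$ has level $\cD'$ and class $(\gamma,d)$, and $\nabla$ is \emph{compatible}: $(\theta_x-a_{x,j})E_{x,j-1}\subset E_{x,j}$ for all $x\in D'$ and $j>0$.

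We call $\gamma$ \emph{generic} if, at each $x$ with $m_x\ge2$, all $r_{x,j}$ are at most $1$ and the scalars $a_{x,j}(0)$ with $r_{x,j}=1$ are pairwise distinct.
\end{definition}

In the language of~\cite{FSS3}, genericity says that $\gamma$ is full and $\zeta$ is non-resonant at these points. If $\gamma'$ is generic, so is every $\gamma\le\gamma'$.

Fix real \emph{weights} $\sigma_{x,1}\le\sigma_{x,2}\le\dots\le\sigma_{x,1}+m_x$ for $x\in D'$, and put
\[
 \deg_\sigma(\gamma,d):=d+\sum_{x,j}r_{x,j}\sigma_{x,j},\qquad
 \deg_\zeta(\gamma,d):=\epsilon d+\sum_{x,j}r_{x,j}\res\zeta_{x,j}.
\]
The second degree is defined only when $\cD'=\cD$. The \emph{$\sigma$-slope} is $\deg_\sigma/\rk$. For generic $\gamma$, each $\nabla$-invariant subbundle inherits a parabolic structure (Lemma~\ref{lm:Sub}). The pair $(\bE,\nabla)$ is \emph{semistable} if no such subbundle has larger $\sigma$-slope than $\bE$. Semistable pairs form a substack $\Conn^{ss}_{\gamma,d}$.

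\subsection{Motivic classes and the generating function}
Let $\Mot(\kk)$ be the Grothendieck ring of finite type Artin stacks with affine stabilizers, and $\cMot(\kk)$ its dimensional completion~\cite[Sect.~1.1]{FSS1}. The classes $\bL:=[\A^1]$ and $\bL^i-1$, $i>0$, are invertible. Kapranov's series $\zeta_Y(z)=\sum_i[Y^i/\mathfrak S_i]z^i$ extends to all $A\in\cMot(\kk)$, and $A\mapsto\zeta_A(-z)^{-1}$ is a pre-$\lambda$-ring structure. Let $\sMot(\kk)$ be the universal $\lambda$-ring quotient. We adjoin $\bL^{\frac12}$ to both rings without changing the notation.

Put $w^\gamma:=w^r\prod w_{x,j}^{r_{x,j}}$. The plethystic exponent $\Exp$ takes sums to products and sends $A\bL^kw^\gamma z^i$ to $\zeta_A(\bL^kw^\gamma z^i)$, where $k\in\frac12\Z$. Its inverse is $\Log$.

For a partition $\mu$ with conjugate $\mu'$, put $n(\mu):=\sum(i-1)\mu_i$ and $\langle\mu,\mu\rangle:=\sum(\mu'_i)^2=2n(\mu)+|\mu|$. The arm and the leg of a box are denoted by $a$ and $l$. Let $\tilde H_\mu(w_\bullet;z,q)$ be the modified Macdonald polynomial, so that $\tilde H_{(2)}=s_2+zs_{11}$. With $L_X(z):=(1-z)(1-\bL z)\zeta_X(z)$, set
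\begin{multline}\label{eq:Omega}
 \Omega^{mot}:=\sum_\mu w^{|\mu|}\sL^{(2g+\delta)\langle\mu,\mu\rangle}z^{2\delta n(\mu')}\\
 \times\prod_{\Box\in\mu}\frac{L_X(z^{2a+1}\bL^{-l-1})}{(z^{2a+2}-\bL^l)(z^{2a}-\bL^{l+1})}
 \prod_{x\in D'}\tilde H_\mu(w_{x,\bullet};z^2,\bL),
\end{multline}
expanded in nonnegative powers of $z$. Define $\HH_\gamma(z)\in\sMot(\kk)[[z]]$ by
\[
 (1-z^2)\Log\Omega^{mot}=\sum_{\gamma\in\Gamma}\HH_\gamma(z)w^\gamma.
\]

\subsection{Explicit formulas}\label{sect:Formulas}
Fix a generic $\gamma'\ne0$ and an integer $d'$, and let $\tau$ be the $\sigma$-slope of $(\gamma',d')$. In each of three cases we specify a stack $\cM$, an integer $c$, and a set $\Sigma$ of classes $(\gamma,d)$ with $\gamma\ne0$.
\begin{enumerate}
\item[(i)] $\cD'=\cD$, $\epsilon\ne0$, and $\deg_\zeta(\gamma',d')=0$. Here $\cM=\Conn_{\gamma',d'}$, $c=1$, and $\Sigma$ is given by $\deg_\zeta(\gamma,d)=0$.
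\item[(ii)] $\cD'=\cD$ and $\deg_\zeta(\gamma',d')=0$. Here $\cM=\Conn^{ss}_{\gamma',d'}$, $c=1$, and $\Sigma$ is given by $\deg_\zeta(\gamma,d)=0$ and $\deg_\sigma(\gamma,d)=\tau\rk\gamma$.
\item[(iii)] $\cD'<\cD$. Here $\cM=\Conn^{ss}_{\gamma',d'}$, $c=0$, and $\Sigma$ is given by $\deg_\sigma(\gamma,d)=\tau\rk\gamma$.
\end{enumerate}
In every case $\Sigma$ is closed under addition, and an element of $\Sigma$ is determined by its $\gamma$.

\begin{theorem}\label{th:Main}
Each $\HH_\gamma(z)$ is a polynomial. In each of the three cases the stack $\cM$ is of finite type, and its class in $\sMot(\kk)$ is the coefficient at $w^{\gamma'}$ in
\[
 \sL^{\chi(\gamma')}\Exp\Bigl(\bL^c\sum_{(\gamma,d)\in\Sigma}\HH_\gamma(1)\,w^\gamma\Bigr).
\]
\end{theorem}

We also obtain the finer formula in $\cMot(\kk)$; see Theorem~\ref{th:InMot}.

\begin{remark}\label{rem:Correction}
Cases (i) and (iii) are Theorems~1.12.1 and~1.14.1 of~\cite{FSS3}. Theorem~1.13.1 there sums over all $\gamma$ for which each of the two equations in (ii) has an integer solution $d$. This agrees with (ii) when $\epsilon=0$. When $\epsilon\ne0$, the solution has to be common to both equations, as it is in~\cite[Sect.~1.4]{FSS2}.

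To see this, take $X=\mathbb P^1_{\mathbb C}$, $\epsilon=1$, $\cD=2x$, $\zeta_{x,1}=(t^{-2}+t^{-1})dt$, $\zeta_{x,2}=-t^{-1}dt$, $\sigma=0$, $\gamma'=(2,(1,1))$, and $d'=0$. The second equation alone is always solvable, so the printed formula gives $[\Conn^{ss}_{\gamma',0}]=[\Conn_{\gamma',0}]$. But $\cO(-1)$ and $\cO(1)$ carry connections with polar parts $\zeta_{x,1}$ and $\zeta_{x,2}$, and their direct sum is unstable. A nonempty stack has nonzero Hodge--Deligne series, hence nonzero class in $\sMot(\mathbb C)$.
\end{remark}

\subsection{Overview of the argument}
Following~\cite{Sch}, we first restrict to bundles with no subbundle of positive degree. By Serre duality, the obstruction to a compatible $\nabla$ on $\bE$ is a linear function $\ell$ of a twisted endomorphism $\Psi$ of $\bE$. The proof in~\cite{FSS3} studies the bundles for which $\ell$ vanishes and raises the level one step at a time. We instead take the exponential sum of $\ell$ over all pairs $(\bE,\Psi)$, and sum over the flags first. There are three main steps.
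\begin{enumerate}
\item A nilpotent $\Psi$ contributes only if it vanishes along $\cD-D'$, and then $\ell=0$ (Section~\ref{sect:Phase}). This replaces the induction on the level and the existence criteria behind it.
\item At an irregular point the flag is full, so the eigenvalues of $\Psi$ are rational and labelled. Summing over them is an identity about set partitions (Section~\ref{sect:Eigen}). This replaces power structures and the Krull--Schmidt factorization into isoslopy bundles.
\item For parabolic bundles with a nilpotent endomorphism of given Jordan type, a twist multiplies the generating series by a monomial (Section~\ref{sect:Twist}). So the parabolic factorization theorem of~\cite{FSS2} need not be proved again with a twist.
\end{enumerate}
Section~\ref{sect:Stability} passes to semistable objects by the usual Harder--Narasimhan argument, without the auxiliary notion of nonpositive-semistability used in~\cite{FSS3}. Section~\ref{sect:Mellit} deduces the final form of the answer from Mellit's results.

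Several ideas are borrowed. Lemma~\ref{lm:Phase} is a counterpart, for flags, of the calculation in~\cite{HWW} of the Fourier transform of a truncated coadjoint orbit. The difference of two fibers serves as an exponential sum as in~\cite{BBS}. Step~(3) adapts~\cite[Sect.~5]{MS}, with kernels in place of images. Encoding the irregularity by $\delta$ extra punctures is an idea of~\cite{HMW}. Sections~\ref{sect:Stability} and~\ref{sect:Mellit} shorten the corresponding parts of~\cite{FSS3}; in particular, Lemmas~\ref{lm:Sub}, \ref{lm:GenIso}, \ref{lm:Ext}, and~\ref{lm:phi} and the last substitution in Section~\ref{sect:Mellit} have prototypes there.

\subsection{Notation and conventions}
Subbundles have torsion free quotients. A bundle is \emph{nonpositive} if it has no subbundle of positive degree. This property passes to subsheaves and extensions. Nonpositive bundles of given rank and degree form an open substack of finite type~\cite[Lemma~3.2]{FSS2}. We write $\Conn^-_{\gamma,d}$ for the locus in $\Conn_{\gamma,d}$ where $E$ is nonpositive. A \emph{point} of a stack is a point over any extension $K\supset\kk$; we omit the base change to $K$ from the notation.

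\section{Preliminaries}

\subsection{Motivic exponential sums}
Identities in $\Mot(\kk)$ can be checked fiberwise~\cite[Prop.~2.6.1]{FSS1}. Precisely, let $\cY_i\to\cX$ be finitely many morphisms of finite type stacks, and let $c_i\in\Mot(\kk)$. If $\sum c_i[(\cY_i)_\xi]=0$ in $\Mot(K)$ for every point $\xi\in\cX(K)$, then $\sum c_i[\cY_i]=0$. In particular, a morphism inducing an equivalence on $K$-points for all $K$ preserves the class. We use this without further comment.

For a morphism $f\colon\cY\to\A^1$ put
\[
 [\cY,f]:=[f^{-1}(0)]-[f^{-1}(1)].
\]
This is additive in stratifications, and $[\cY,0]=[\cY]$. It vanishes when $\cY$ is an affine space and $f$ is a nonconstant affine function. If $\mathbb G_m$ acts on $\cW$ and $h\colon\cW\to\A^1$ has weight one, then
\begin{equation}\label{eq:Product}
 [\cY\times\cW,f+h]=[\cY,f]\,[\cW,h].
\end{equation}
Indeed, the fibers of $h$ over nonzero $K$-points are all isomorphic. So a point $y$ of $\cY$ contributes $[\cW,h]$ if $f(y)=0$, contributes $-[\cW,h]$ if $f(y)=1$, and contributes zero otherwise.

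\subsection{Morphisms and extensions of parabolic bundles}
Let $\bE$ and $\bF$ have level $\cD'$. Let $\HOM(\bE,\bF)$ be the sheaf of maps sending each $E_{x,j}$ to $F_{x,j}$, and $\HOM_0(\bE,\bF)$ the subsheaf of maps sending each $E_{x,j-1}$ to $F_{x,j}$. In bases adapted to the flags at $x$, the block from the $i$-th to the $j$-th graded piece must be divisible by $t^{m_x}$ for $j<i$ in the first case, and for $j\le i$ in the second. Hence the trace pairing $\HOM_0(\bE,\bF)\otimes\HOM(\bF,\bE)\to\cO_X(-\cD')$ is perfect, and
\begin{equation}\label{eq:Serre}
 H^i\bigl(\HOM_0(\bE,\bF)\otimes\Omega_X(\cD)\bigr)^\vee=H^{1-i}\bigl(\HOM(\bF,\bE)(\cD'-\cD)\bigr).
\end{equation}
The same description gives the Euler characteristic of $\HOM(\bE,\bF)$:
\begin{equation}\label{eq:RR}
 \eu(\bE,\bF)=(1-g)r^Er^F+r^Ed^F-r^Fd^E-\sum_{x\in D'}\sum_{j<i}m_xr^E_{x,i}r^F_{x,j}.
\end{equation}

A short sequence of parabolic bundles is \emph{exact} if it is exact on the bundles and on every step of the flags. Lifting an adapted basis splits such a sequence locally. Therefore the stack of extensions of $\bE$ by $\bF$ is the quotient of $H^1(\HOM(\bE,\bF))$ by the trivial action of $H^0(\HOM(\bE,\bF))$.

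\section{Parabolic bundles with twisted nilpotent endomorphisms}\label{sect:Twist}
In this section parabolic bundles have the reduced level $D'$, so their flags consist of vector spaces. We compare twisted endomorphisms with untwisted ones.

\subsection{The effect of a twist}
For a line bundle $\cL$, let $\Nil_{\gamma,d}(\cL)$ classify pairs $(\bE,\Psi)$, where $\bE$ is nonpositive of class $(\gamma,d)$ and $\Psi\colon\bE\to\bE\otimes\cL$ is nilpotent. Let $\Nil_{\gamma,d}(\cL,\mu)$ be the stratum on which the Jordan blocks of $\Psi$ at the generic point of $X$ have sizes $\mu_1,\mu_2,\dots$.

Put $\Xi^{mot}_\mu:=\bL^{(g-1)\langle\mu,\mu\rangle}J^{mot}_\mu H^{mot}_\mu\in\cMot(\kk)[[z]]$, where $J_\mu^{mot}$ and $H_\mu^{mot}$ are the motivic versions~\cite[Sect.~1.3.2]{FSS1} of Schiffmann's functions. All we need to know about them is recalled in Section~\ref{sect:Mellit}.

\begin{theorem}[{\cite[Sect.~4]{FSS2}}; for $D'=\emptyset$, the proof of {\cite[Thm.~1.4.1]{FSS1}}]\label{th:Untwisted}
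In $\cMot(\kk)[[\Gamma,z]]$,
\[
 \sum_{\gamma,d}[\Nil_{\gamma,d}(\cO_X,\mu)]w^\gamma z^{-d}=w^{|\mu|}\,\Xi_\mu^{mot}\prod_{x\in D'}\tilde H_\mu(w_{x,\bullet};z,\bL).
\]
\end{theorem}

Here and below we quote~\cite{FSS2} with two misprints fixed as its authors indicate in~\cite[Sects.~1.9 and~7.3]{FSS3}: the factor $\bL^{(g-1)\langle\mu,\mu\rangle}$ is restored, and Jordan types are labelled consistently.

\begin{proposition}\label{pr:Twist}
If $\deg\cL=-\delta$ and $r=|\mu|$, then for all $\gamma$ and $d$
\[
 [\Nil_{\gamma,\,d-\delta n(\mu')}(\cL,\mu)]=\bL^{\delta(\langle\mu,\mu\rangle-r^2)/2}\,[\Nil_{\gamma,d}(\cO_X,\mu)].
\]
\end{proposition}

\begin{proof}
Given $(\bE,\Psi)$, let $\bK_i$ be the subbundle $\Ker\Psi^i$ with the induced flags, and put $\bG_i:=(\bK_i/\bK_{i-1})\otimes\cL^{1-i}$. Then $\rk G_i=\mu'_i$ and $\deg E=\sum\deg G_i-\delta n(\mu')$. The map $\Psi$ induces a chain of morphisms of parabolic bundles
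\[
 \bG_1\hookleftarrow\bG_2\hookleftarrow\bG_3\hookleftarrow\cdots,
\]
injective as maps of sheaves. The bundle $E$ contains $G_1$ and is an iterated extension of subsheaves of the $G_1\otimes\cL^{i-1}$. As $\deg\cL\le0$, it is nonpositive if and only if $G_1$ is.

Adding the filtration $\bK_\bullet$ to the data does not change the points of our stack. After doing so, we have a morphism to the stack of chains with $G_1$ nonpositive. That stack does not involve $\cL$, and it is of finite type once the total class is fixed. Since $\sum_{i<j}\mu'_i\mu'_j=(r^2-\langle\mu,\mu\rangle)/2$, it suffices to show that the fiber over a chain has class $\bL^{-p}$, where
\[
 p=\sum_i\eu(\bG_{i+1},\bG_i)+\delta\sum_{i<j}\mu'_i\mu'_j.
\]

We use induction on the length of the chain; for length one the fiber is a point. The quotient $\bE':=\bE/\bG_1$, with the induced map $\Psi'$, has the chain $\bG_2\otimes\cL\hookleftarrow\bG_3\otimes\cL\hookleftarrow\cdots$. Fix such a pair $(\bE',\Psi')$. It provides an exact sequence
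\[
 \xi\colon\quad0\to\bG_2\to\bE'\otimes\cL^{-1}\to\bI\to0
\]
and an injection $\iota\colon\bI\to\bE'$ induced by $\Psi'$. The chain provides an injection $\jmath\colon\bG_2\to\bG_1$. To recover $(\bE,\Psi)$ is to give an extension
\[
 \eta\colon\quad0\to\bG_1\to\bE\to\bE'\to0
\]
and a morphism of sequences $\xi\to\eta$ with outer terms $\jmath$ and $\iota$. Indeed, the middle term $\bE'\otimes\cL^{-1}\to\bE$ is then injective, so it defines a map $\Psi$ with kernel exactly $G_1$. Such a morphism of sequences is the same as an isomorphism of extensions $\jmath_*\xi\simeq\iota^*\eta$.

Thus the choices form a fiber of the pullback map $\iota^*$ between stacks of extensions. The map $\HOM(\bE',\bG_1)\to\HOM(\bI,\bG_1)$ has torsion cokernel, so it is surjective on $H^1$. The fiber therefore has class $\bL^{\eu(\bI,\bG_1)-\eu(\bE',\bG_1)}$. By the sequence $\xi$ and~\eqref{eq:RR}, the exponent equals $-\eu(\bG_2,\bG_1)-\delta\mu'_1(r-\mu'_1)$. These are the terms of $-p$ with $i=1$, which completes the induction.
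\end{proof}

\subsection{Schiffmann's series}
Put
\begin{equation}\label{eq:Sch}
 \Omega^{Sch}:=\sum_\mu w^{|\mu|}\sL^{\delta\langle\mu,\mu\rangle}z^{\delta n(\mu')}\,\Xi^{mot}_\mu\prod_{x\in D'}\tilde H_\mu(w_{x,\bullet};z,\bL),
\end{equation}
and define $S_{\gamma,d},B_{\gamma,d}\in\cMot(\kk)$ by
\[
 \Omega^{Sch}=\sum S_{\gamma,d}\,w^\gamma z^{-d},\qquad\Log\Omega^{Sch}=\sum B_{\gamma,d}\,w^\gamma z^{-d}.
\]
Since $\langle\mu,\mu\rangle-|\mu|^2$ is even, Theorem~\ref{th:Untwisted} and Proposition~\ref{pr:Twist} give the following.

\begin{corollary}\label{cor:Nil}
If $\deg\cL=-\delta$ and $r=\rk\gamma$, then $[\Nil_{\gamma,d}(\cL)]=\sL^{-\delta r^2}S_{\gamma,d}$.
\end{corollary}

\section{Parabolic \texorpdfstring{$\epsilon$}{epsilon}-connections on nonpositive bundles}\label{sect:Nonpositive}
We return to level $\cD'$. In this section and the next, series are taken modulo the monomials $w^\gamma$ with $\gamma\not\le\gamma'$. This truncation is compatible with $\Exp$ and $\Log$, and all remaining classes are generic.

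\subsection{The generating series}
Define
\[
 Z=\sum Z_{\gamma,d}\,w^\gamma z^{-d},\qquad Z_{\gamma,d}:=\sL^{-\chi(\gamma)}[\Conn^-_{\gamma,d}]\in\cMot(\kk).
\]

\begin{proposition}\label{pr:Z}
Assume that $\delta>0$. If $\cD'<\cD$, then $Z=\Omega^{Sch}$. If $\cD'=\cD$, then
\[
 Z=\Exp\Bigl(\bL\sum_{\deg_\zeta(\gamma,d)=0}B_{\gamma,d}\,w^\gamma z^{-d}\Bigr).
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{pr:Z}: the obstruction}
Let $\Pair_{\gamma,d}$ classify pairs $(\bE,\Psi)$, where $\bE$ is nonpositive of class $(\gamma,d)$ and $\Psi\in H^0(\HOM(\bE,\bE)(\cD'-\cD))$. We view $\Psi$ as an endomorphism of $E$. Let $\Pair^{nilp}_{\gamma,d}$ be the locus where it is nilpotent. Near $x\in D'$ we write $\Psi=t^{n_x-m_x}\psi_x$, so that $\psi_x$ is regular and preserves the flag.

The compatible $\epsilon$-connections on open subsets of $X$ form a torsor under $\HOM_0(\bE,\bE)\otimes\Omega_X(\cD)$. Let $\ell(\bE,\Psi)$ be the pairing~\eqref{eq:Serre} of the class of this torsor with $\Psi$. This construction works in families and defines $\ell\colon\Pair_{\gamma,d}\to\A^1$. It is linear in $\Psi$ and additive in direct sums.

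The fiber of $\Conn^-_{\gamma,d}$ over $\bE$ is an affine space under $H^0(\HOM_0(\bE,\bE)\otimes\Omega_X(\cD))$ if $\ell(\bE,\cdot)=0$, and is empty otherwise. The fiber of $\Pair_{\gamma,d}$ is a vector space $V$, and $[V,\ell]$ is $\bL^{\dim V}$ or $0$ in the same two cases. By~\eqref{eq:Serre} and~\eqref{eq:RR},
\begin{equation}\label{eq:Fourier}
 [\Conn^-_{\gamma,d}]=\bL^{\beta(\gamma)}[\Pair_{\gamma,d},\ell],\qquad
 \beta(\gamma):=(g-1+e)r^2+\sum_{x\in D'}\sum_{i<j}m_xr_{x,i}r_{x,j}.
\end{equation}

\begin{lemma}\label{lm:ell}
{\rm(i)} If $\Psi$ is nilpotent, then $\ell(\bE,\Psi)=\sum_{x\in D'}\ell_x$, where $\ell_x$ is the coefficient at $t^{m_x-1}$ in $\sum_ja_{x,j}\tr(\gr_j\psi_x)$.

{\rm(ii)} If $\cD'=\cD$, then $\ell(\bE,\Id)=\deg_\zeta(\gamma,d)$. In particular, $\Conn_{\gamma,d}$ is empty unless $\deg_\zeta(\gamma,d)=0$.
\end{lemma}

\begin{proof}
This is Atiyah's calculation~\cite{Atiyah}; it does not require $E$ to be nonpositive. Choose a rational $\epsilon$-connection $\nabla^{rat}$ and, near each closed point $y$, a compatible one $\nabla_y$. With the appropriate sign convention,
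\[
 \ell(\bE,\Psi)=\sum_y\res_y\tr\bigl(\Psi(\nabla_y-\nabla^{rat})\bigr).
\]
For $x\in D'$ we take $\nabla_x=\epsilon d+\diag(\tilde\zeta_{x,j})$ in a basis adapted to the flag, where $\tilde\zeta_{x,j}$ lifts $\zeta_{x,j}$.

(i) Choose $\nabla^{rat}$, and an $\epsilon$-connection $\nabla^0_y$ without pole near each $y$, so that they preserve all subbundles $\Ker\Psi^i$. Since $\Psi$ lowers this filtration, $\tr(\Psi(\nabla_y^0-\nabla^{rat}))=0$. For $y\notin D'$ take $\nabla_y=\nabla^0_y$. For $x\in D'$ the difference $\nabla_x-\nabla_x^0$ is $\diag(\tilde\zeta_{x,j})$ up to regular terms, so $x$ contributes $\ell_x$.

(ii) Take $\nabla^{rat}=\epsilon d$ in a rational basis, and let $s$ be the corresponding section of $\det E$. Then $\tr(\nabla_y-\nabla^{rat})=\nabla_ys/s$. The zeros and poles of $s$ contribute $\epsilon\deg E$ to the sum of residues, and the poles of the $\nabla_x$ contribute $\sum r_{x,j}\res\zeta_{x,j}$.
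\end{proof}

\subsection{Proof of Proposition~\ref{pr:Z}: stationary phase}\label{sect:Phase}
The next lemma is the heart of the proof. A full flag in it consists of free submodules and has graded pieces of rank one.

\begin{lemma}\label{lm:Phase}
Let $K$ be a field and $R=K[t]/t^m$. Let $a_1,\dots,a_r\in R$ have distinct constant terms. Let $\psi=t^k\phi\in\gl_r(R)$, where $0\le k\le m-2$ and $\phi_0:=\phi\bmod t$ is nilpotent and nonzero. Put $s:=m-1-k$, and fix a full flag in $(R/t^s)^r$. Then its $\psi$-invariant lifts to $R^r$, if there are any, form an affine space, and on this space the coefficient at $t^{m-1}$ in $\sum_ja_j\gr_j\psi$ is a nonconstant affine function.
\end{lemma}

\begin{proof}
Change the basis so that the fixed flag is the reduction of the coordinate flag. Let $\fb\subset\gl_r$ be the stabilizer of the coordinate flag, $\fn$ its nilradical, and $\fn^-$ the opposite nilradical. Every lift is the image of the coordinate flag under $1+t^sU$ for a unique $U\in\fn^-(R/t^{m-s})$. Put $U_0:=U\bmod t$. Since $s\ge1$ and $s+k=m-1$, we have in $\gl_r(R)$
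\[
 (1+t^sU)^{-1}\psi(1+t^sU)=\psi+t^{m-1}[\phi_0,U_0].
\]
The lift is invariant when this matrix lies in $\fb(R)$. This is an affine condition on $U$, with linear part $[\phi_0,U_0]\in\fb$. Our function is a constant plus $\tr(A[\phi_0,U_0])$, where $A:=\diag(a_j(0))$.

Suppose that invariant lifts exist and that the function is constant on them. As $k<m-1$, we get $\phi_0\in\fb$. So $[\phi_0,\fb]\subset\fn$, and $\fn$ is orthogonal to $A$ under the trace form. Together with constancy, this shows that $A$ is orthogonal to all of $\fb\cap[\phi_0,\gl_r]$. The orthogonal complement of this intersection is the sum of $\fn$ and the centralizer of $\phi_0$. Hence $\phi_0$ commutes with an element of $A+\fn$. Such an element has distinct eigenvalues, so $\phi_0$ is diagonalizable. This is impossible for a nonzero nilpotent matrix.
\end{proof}

\begin{corollary}\label{cor:Phase}
For generic $\gamma$ we have $\bL^{\beta(\gamma)}[\Pair^{nilp}_{\gamma,d},\ell]=\sL^{\chi(\gamma)}S_{\gamma,d}$.
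\end{corollary}

\begin{proof}
Stratify $\Pair^{nilp}_{\gamma,d}$ by the orders of vanishing of the $\psi_x$ modulo $t^{m_x-1}$. Consider a stratum on which some $\psi_x$ has order $k\le m_x-2$. The leading coefficient of $\psi_x$ is nilpotent because $\Psi$ is. Consider the morphism that reduces the flag at $x$ modulo $t^{m_x-1-k}$ and keeps all other data. By Lemmas~\ref{lm:ell}(i) and~\ref{lm:Phase}, each nonempty fiber is an affine space on which $\ell$ is affine and nonconstant. So the stratum contributes zero.

On the remaining stratum, $\psi_x=t^{m_x-1}\phi_x$ for all $x\in D'$. In other words, $\Psi$ is a map $E\to E\otimes\cL$, where $\cL:=\cO_X(D'-\cD)$ has degree $-\delta$. Now $\psi_x$ preserves a flag of level $m_x$ exactly when $\phi_x(0)$ preserves its reduction modulo $t$. As $\phi_x(0)$ is nilpotent, $\ell=0$ here. Reducing all flags modulo $t$ maps the stratum to $\Nil_{\gamma,d}(\cL)$, and the fibers are affine spaces of dimension $\kappa r(r-1)/2$. It remains to apply Corollary~\ref{cor:Nil} and the identity $2\beta(\gamma)+\kappa r(r-1)-\delta r^2=\chi(\gamma)$.
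\end{proof}

The characteristic polynomial of $\Psi$ has constant coefficients. If $\cD'<\cD$, then $\Psi$ vanishes at a point, so it is nilpotent. In this case Proposition~\ref{pr:Z} follows from~\eqref{eq:Fourier} and Corollary~\ref{cor:Phase}.

\subsection{Proof of Proposition~\ref{pr:Z}: summing over eigenvalues}\label{sect:Eigen}
Let $\cD'=\cD$. As $\delta>0$, there is a point $x$ with $m_x\ge2$, and there $r_{x,j}\le1$ for all $j$. Fix a class $\nu=(\gamma,d)$ with $0\ne\gamma\le\gamma'$. A \emph{decomposition} $\pi\vdash\nu$ is an unordered collection of classes of positive rank and nonpositive degree with sum $\nu$. Its members have disjoint nonempty sets $\{j: r_{x,j}=1\}$, so they are distinct. No monomial can thus occur twice in a product contributing to $\nu$, and for any series with coefficients $C_{\nu'}$ in positive ranks,
\begin{equation}\label{eq:Squarefree}
 \text{the coefficient of its $\Exp$ at $\nu$ is }\ \sum_{\pi\vdash\nu}\prod_{\nu'\in\pi}C_{\nu'}.
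\end{equation}

Let $(\bE,\Psi)$ be a $K$-point of $\Pair_\nu$. Since $\Psi$ preserves a full flag in the fiber at $x$, its eigenvalues lie in $K$. The projectors onto the generalized eigenspaces are polynomials in $\Psi$, so they preserve all flags. We obtain a canonical decomposition
\[
 (\bE,\Psi)=\bigoplus_{\nu'\in\pi}(\bE_{\nu'},\lambda_{\nu'}\Id+\Psi_{\nu'}),
\]
where $\pi\vdash\nu$, the $\lambda_{\nu'}$ are distinct, and $(\bE_{\nu'},\Psi_{\nu'})$ is a point of $\Pair^{nilp}_{\nu'}$. Let $U_\pi\subset\A^\pi$ be the set of points with distinct coordinates. We have shown that
\[
 \bigsqcup_{\pi\vdash\nu}U_\pi\times\prod_{\nu'\in\pi}\Pair^{nilp}_{\nu'}\longrightarrow\Pair_\nu
\]
is an equivalence on $K$-points. By Lemma~\ref{lm:ell}(ii), $\ell$ pulls back to $\ell_\pi+\sum\ell(\bE_{\nu'},\Psi_{\nu'})$, where $\ell_\pi:=\sum\lambda_{\nu'}\deg_\zeta\nu'$. Note that $2\beta(\gamma)-\chi(\gamma)=\delta r$ is now additive in $\gamma$. So~\eqref{eq:Product}, \eqref{eq:Fourier}, and Corollary~\ref{cor:Phase} yield
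\[
 Z_\nu=\sum_{\pi\vdash\nu}[U_\pi,\ell_\pi]\prod_{\nu'\in\pi}S_{\nu'}.
\]

Express each $S_{\nu'}$ through the coefficients $B$ by~\eqref{eq:Squarefree}. The product of the $B$ over a given $\rho\vdash\nu$ appears once for each $\pi$ obtained by merging members of $\rho$. The corresponding $U_\pi$ are the strata of $\A^\rho$ by coincidences of coordinates, and $\ell_\rho$ restricts to $\ell_\pi$ on them. Hence
\[
 Z_\nu=\sum_{\rho\vdash\nu}[\A^\rho,\ell_\rho]\prod_{\nu'\in\rho}B_{\nu'}.
\]
The factor $[\A^\rho,\ell_\rho]$ is $\bL^{|\rho|}$ if $\deg_\zeta\nu'=0$ for all $\nu'\in\rho$, and is zero otherwise. One more use of~\eqref{eq:Squarefree} proves Proposition~\ref{pr:Z}.\qed

\section{Semistability and the limit of negative degree}\label{sect:Stability}
We now remove the assumption that bundles are nonpositive. An \emph{object} means a point $M=(\bE,\nabla)$ of some $\Conn_{\gamma,d}$ with $\gamma\le\gamma'$. Morphisms of objects respect the flags and commute with $\nabla$.

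\subsection{Harder--Narasimhan filtrations}

\begin{lemma}\label{lm:Sub}
Let $F$ be a $\nabla$-invariant subbundle of an object. The intersections of the flags with $F$ and their images in $E/F$ make $F$ and $E/F$ into objects.
\end{lemma}

\begin{proof}
Only freeness at points with $m_x\ge2$ needs proof. There $\theta_x$ is triangular, and the differences of its diagonal entries $a_{x,j}$ are units. By the Chinese remainder theorem, $E|_{m_xx}$ is a direct sum of free rank one eigenmodules $\Lambda_j$, the projectors are polynomials in $\theta_x$, and $E_{x,j}=\bigoplus_{i>j}\Lambda_i$. The invariant free module $F|_{m_xx}$ is the direct sum of its intersections with the $\Lambda_j$. These are then free, so each is $0$ or $\Lambda_j$.
\end{proof}

\begin{lemma}\label{lm:GenIso}
If $f\colon\bE\to\bF$ is generically an isomorphism, then $\deg_\sigma\bE\le\deg_\sigma\bF$.
\end{lemma}

\begin{proof}
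Let $c_x$ be the length of the cokernel of $f$ at $x$. The kernel and the cokernel of $f|_{m_xx}$ have the same length, at most $c_x$. So $\rk E_{x,j}-\rk F_{x,j}\le c_x/m_x$. Summation by parts gives
\[
 \deg_\sigma\bE-\deg_\sigma\bF\le\sum_{x\in D'}\Bigl(-c_x+\frac{c_x}{m_x}\sum_{j>0}(\sigma_{x,j+1}-\sigma_{x,j})\Bigr)\le0.\qedhere
\]
\end{proof}

The $\sigma$-slopes of the subobjects of an object form a discrete set bounded above. With the two lemmas, the standard argument of~\cite[Sect.~1.3]{HN} applies. Every object has a unique filtration with semistable quotients of decreasing $\sigma$-slopes, which we call its \emph{HN-slopes}. Moreover, $\Hom(M_1,M_2)=0$ if each HN-slope of $M_1$ exceeds each HN-slope of $M_2$. As usual, uniqueness and the finite type of Quot schemes show that the filtration commutes with field extensions and that its type is constructible in families.

The next bound is Nitsure's argument~\cite{Nitsure}.

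\begin{lemma}\label{lm:Bound}
Put $b:=\max(0,2g-2+\deg\cD)$. Suppose that $\deg F\le C\rk F$ for all $\nabla$-invariant subbundles $F\subset E$. Then $\deg F\le(C+b\rk E)\rk F$ for all subbundles.
\end{lemma}

\begin{proof}
Let $E_1\subset E_2\subset\dots$ be the Harder--Narasimhan filtration of the vector bundle $E$, with slopes $s_1>s_2>\dots$. Let $i$ be the first index with $s_i-s_{i+1}>b$, or the last index if there is none. The $\cO_X$-linear map $E_i\to(E/E_i)\otimes\Omega_X(\cD)$ induced by $\nabla$ vanishes for slope reasons. So $E_i$ is invariant, $s_i\le C$, and $s_1\le C+(i-1)b$.
\end{proof}

\subsection{Extensions of objects}

\begin{lemma}\label{lm:Ext}
Let $M_i=(\bE_i,\nabla_i)$, $i=1,2$, be objects of classes $(\gamma_i,d_i)$ with $\Hom(M_1,M_2)=0$. Then the stack of extensions $0\to M_1\to M\to M_2\to0$ has class
\[
 \bL^{(\chi(\gamma_1+\gamma_2)-\chi(\gamma_1)-\chi(\gamma_2))/2}.
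\]
\end{lemma}

\begin{proof}
Consider the complex $C^\bullet$ in degrees $0$ and $1$ given by
\[
 \HOM(\bE_2,\bE_1)\to\HOM_0(\bE_2,\bE_1)\otimes\Omega_X(\cD),\qquad u\mapsto\nabla u:=\nabla_1u-u\nabla_2.
\]
Split the parabolic bundle of an extension locally. The transition maps and the off-diagonal parts of the $\epsilon$-connection form a \v Cech $1$-cocycle of $C^\bullet$, and changes of splitting act through $0$-cochains. So the stack of extensions is $H^1(C^\bullet)/H^0(C^\bullet)$.

By~\eqref{eq:Serre}, $H^2(C^\bullet)$ is dual to the space of maps $v\colon\bE_1\to\bE_2(\cD'-\cD)$ annihilating the image of $H^1(C^0)$. This means that $\res_y\tr(v\nabla u)=0$ for all points $y$ and all rational sections $u$. The form $\tr(v\nabla u)+\tr((\nabla v)u)=\epsilon\,d\tr(vu)$ has no residues, so the condition says that $\nabla v=0$. Thus $v$ is a morphism $M_1\to M_2$, and $H^2(C^\bullet)=0$. By~\eqref{eq:Serre} again,
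\[
 \dim H^1(C^\bullet)-\dim H^0(C^\bullet)=e\rk\gamma_1\rk\gamma_2-\eu(\bE_1,\bE_2)-\eu(\bE_2,\bE_1).
\]
By~\eqref{eq:RR}, this integer is the stated exponent.
\end{proof}

\subsection{The answer in the completed ring}

\begin{theorem}\label{th:InMot}
In each case of Section~\ref{sect:Formulas} the stack $\cM$ is of finite type. For all $N\gg0$, its class in $\cMot(\kk)$ is the coefficient at $w^{\gamma'}$ in
\[
 \sL^{\chi(\gamma')}\Exp\Bigl(\bL^c\sum_{(\gamma,d)\in\Sigma}B_{\gamma,\,d-N\rk\gamma}\,w^\gamma\Bigr).
\]
\end{theorem}

\begin{proof}
If $\delta=0$, then $\cD'=\cD$ is reduced. After rescaling a nonzero $\epsilon$ to $1$, the statement is the theorem on regular singularities in~\cite[Sect.~1.4]{FSS2}, or in~\cite[Thm.~1.3.3, Cor.~1.3.4]{FSS1} if $D=\emptyset$. So assume that $\delta>0$.

\emph{Step 1: twisting.} Pick $x\in D$. Tensoring with $\cO_X(-Nx)$ replaces $d$ by $d-N\rk\gamma$, $\tau$ by $\tau-N$, and $\zeta_{x,j}$ by $\zeta_{x,j}+N\epsilon\,dt/t$. It preserves genericity, semistability, and $\deg_\zeta$. So it identifies $\cM$ and $\Sigma$ with their analogues for the new data. It is therefore enough to prove the formula with $N=0$ after any sufficiently large twist. Since $\gamma$ determines $d$ on the semigroup $\Sigma$, we may insert the factors $z^{-d}$ into this formula.

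\emph{Step 2: case {\rm(i)}.} By Lemmas~\ref{lm:Sub} and~\ref{lm:ell}(ii), an invariant subbundle of a point of $\cM$ has a class $(\gamma,d)$ with $\gamma\le\gamma'$ and $\deg_\zeta(\gamma,d)=0$. There are finitely many such classes, as $\epsilon\ne0$. By Lemma~\ref{lm:Bound}, after a large twist $\cM=\Conn^-_{\gamma',d'}$. Now apply Proposition~\ref{pr:Z}.

\emph{Step 3: cases {\rm(ii)} and {\rm(iii)}.} The $\sigma$-slope differs from the ordinary slope by a bounded amount. By Lemma~\ref{lm:Bound}, after a large twist every object with all HN-slopes at most $\tau$ is nonpositive. In particular, $\cM$ is of finite type.

Define $Z_>$, $Z_=$, and $Z_<$ in the same way as $Z$, using the nonpositive objects whose HN-slopes are all greater than, equal to, and less than $\tau$, respectively. Every object has a unique filtration with three quotients, whose HN-slopes are of these three kinds in this order. The last two quotients are nonpositive, so the object is nonpositive exactly when the first one is. Applying Lemma~\ref{lm:Ext} twice, we get
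\[
 Z=Z_>\,Z_=\,Z_<.
\]
Each of the three conditions on the slope of a class is preserved by addition. Hence $\Log Z_>$, $\Log Z_=$, and $\Log Z_<$ involve only classes of $\sigma$-slope greater than, equal to, and less than $\tau$, respectively. So $\Log Z_=$ is the part of $\Log Z$ of $\sigma$-slope $\tau$. By Proposition~\ref{pr:Z}, this part is $\bL^c\sum_{\Sigma}B_{\gamma,d}\,w^\gamma z^{-d}$.
\end{proof}

\section{Comparing the two generating functions}\label{sect:Mellit}
It remains to relate $\Omega^{Sch}$ to $\Omega^{mot}$. We do this in a universal ring and then map that ring to $\sMot(\kk)$.

\subsection{Mellit's results}
Let $\alpha_1,\dots,\alpha_g$ be variables. Put $\alpha_{g+i}:=q\alpha_i^{-1}$ and $L(z):=\prod_{i=1}^{2g}(1-\alpha_iz)$. The $n$-th Adams operation raises each variable, including $q^{\frac12}$ and the variable $u$ below, to the $n$-th power. Let $\Xi_\mu=q^{(g-1)\langle\mu,\mu\rangle}J_\mu H_\mu$ be Schiffmann's rational function. It is given by the same formula as $\Xi^{mot}_\mu$, with $q$ and $L$ in place of $\bL$ and $L_X$. Put
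\[
 N_\mu(v):=\prod_{\Box\in\mu}(z^a-vq^{l+1})(z^{a+1}-v^{-1}q^l),\qquad
 \Theta_\mu:=\frac{\prod_{i=1}^gN_\mu(\alpha_i^{-1})}{N_\mu(1)}.
\]
Let $R$ be a $\lambda$-ring containing $\Q(q)[z^{\pm1}]$ that embeds into $R^*:=R\otimes_{\Q(q)[z^{\pm1}]}\Q(q,z)$. A function from partitions to $R$ is \emph{regular} if its value at $\mu=(\mu_1,\dots,\mu_n)$ is $P_n(z^{\mu_1}q^{1-n},z^{\mu_2}q^{2-n},\dots,z^{\mu_n})$, where the $P_n$ are symmetric Laurent polynomials over $R$ with $P_{n+1}(1,z_1,\dots,z_n)=P_n(qz_1,\dots,qz_n)$. We use three results.

\begin{enumerate}
\item[(M1)] \cite[Thm.~7.1]{MellitInt} For any alphabets $W_1,\dots,W_k$, where $k\ge1$, the coefficients of $(1-z)\Log\sum_\mu\Theta_\mu\prod_i\tilde H_\mu(W_i;z,q)$ lie in $\Q(q)[z,\alpha_i^{\pm1}]$.

\item[(M2)] \cite[Prop.~3.1, Sects.~4 and~5]{MellitNo} The product $N_\mu(1)\Xi_\mu$ lies in $\Z[q^{\pm1},z^{\pm1},\alpha_i^{\pm1}]$. The ratio $\Xi_\mu/\Theta_\mu$ expands in the $\alpha_i^{-1}$ as $1+\sum_{k>0}f^{(k)}_\mu$, where $f_\mu^{(k)}$ is homogeneous of degree $k$ in the $\alpha_i^{-1}$ and is a regular function of $\mu$ over $\Q(q)[z^{\pm1},\alpha_i^{\pm1}]$.

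\item[(M3)] \cite[Lemma~5.1]{MellitNo} Let $c_\mu\in R^*$, with $c_\emptyset=1$, be such that $(1-z)\Log\sum_\mu c_\mu\tilde H_\mu(W;z,q)$ has coefficients in $R$. Multiply each $c_\mu$ by $1+\sum_{k>0}f_\mu^{(k)}u^k$, where the $f^{(k)}$ are regular. Then this expression changes by a series in $u$ and $W$ with coefficients in $(1-z)R$.
\end{enumerate}

\subsection{A homomorphism to motivic classes}
Let $b_i$ be the $i$-th elementary symmetric function of $\alpha_1,\dots,\alpha_{2g}$, so that $b_{2g-i}=q^{g-i}b_i$. Put
\[
 K_0:=\Z[q^{\pm1},(q^i-1)^{-1}:i>0],\qquad K_g:=K_0[b_1,\dots,b_g].
\]
The top degree parts of $b_1,\dots,b_g$ are the elementary symmetric functions of $\alpha_1,\dots,\alpha_g$, so $K_g$ is a polynomial ring over $K_0$. By Kapranov's theorem~\cite[Prop.~1.3.1]{FSS1}, $L_X$ is a polynomial of degree $2g$ whose coefficients satisfy the same relations as those of $L$. Hence there is a ring homomorphism $\phi\colon K_g\to\sMot(\kk)$ with $\phi(q)=\bL$ and $\phi(L)=L_X$.

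\begin{lemma}\label{lm:phi}
{\rm(i)} The ring $K_g$ is a $\lambda$-subring of $\Q(q)[\alpha_i^{\pm1}]$, and $\phi$ is a homomorphism of $\lambda$-rings.

{\rm(ii)} The expansion of $\Xi_\mu$ in $z$ lies in $K_g[[z]]$, and $\phi$ takes it to the image of $\Xi_\mu^{mot}$.
\end{lemma}

\begin{proof}
(i) Consider the $y\in K_g$ such that $\lambda_n(y)\in K_g$ and $\phi(\lambda_n(y))=\lambda_n(\phi(y))$ for all $n$. By the $\lambda$-ring axioms, they form a subring closed under all $\lambda_n$. It contains $q^{\pm1}$. It contains $b_1$, because $\phi(b_1)=1+\bL-[X]$ and the $\lambda$-series of this class is $L_X(-z)$. So it contains $b_i=\lambda_i(b_1)$. Finally, let $y=(1-q^i)^{-1}$. The relation $y=1+q^iy$ gives $\zeta_y(z)=\zeta_y(q^iz)/(1-z)$, whence
\[
 \zeta_y(z)=\sum_{n\ge0}z^n\prod_{j=1}^n(1-q^{ij})^{-1}.
\]
The same calculation holds for $\phi(y)$, so the subring contains $y$.

(ii) The formula for $J_\mu H_\mu$ inverts only $q$, the $q^i-1$, and the values $L(q^{-i})$ with $i\ge2$ when expanded in $z$. Their images are invertible by~\cite[Prop.~1.3.1(iv)]{FSS1}. So the coefficients of $\Xi_\mu$ lie in a localization of $K_g$ to which $\phi$ extends, and they map to those of $\Xi^{mot}_\mu$ by definition. By (M2) they also lie in $K_0[\alpha_i^{\pm1}]$, which is integral over $K_g$. As $K_g$ is normal, they lie in $K_g$.
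\end{proof}

We extend $\phi$ by $q^{\frac12}\mapsto\bL^{\frac12}$. Applied to coefficients of series, it commutes with $\Exp$ and $\Log$.

\subsection{Stabilization of coefficients}

\begin{proposition}\label{pr:Stable}
Each $\HH_\gamma(z)$ is a polynomial. For $d\ll0$, the image of $B_{\gamma,d}$ in $\sMot(\kk)$ equals $\HH_\gamma(1)$.
\end{proposition}

\begin{proof}
The coefficients of $\tilde H_\mu$ at $s_{(|\mu|)}$ and $s_{(1^{|\mu|})}$ are $1$ and $z^{n(\mu')}q^{n(\mu)}$; see~\cite[Ch.~VI, \S8, Ex.~2]{Mac}. So substituting a single monomial $v$ for the alphabet turns $\tilde H_\mu$ into $v^{|\mu|}$. The $\lambda$-ring homomorphism sending all power sums to $-1$ turns it into $T_\mu:=(-1)^{|\mu|}z^{n(\mu')}q^{n(\mu)}$.

Let $R$ be the ring of symmetric functions in the alphabets $w_{x,\bullet}$, $x\in D'$, over $F[z^{\pm1}]$, where $F:=\Q(q^{\frac12})[\alpha_i^{\pm1}]$. Put
\[
 c_\mu:=\Theta_\mu T_\mu^{\,\delta}\prod_{x\in D'}\tilde H_\mu(w_{x,\bullet};z,q)\in R^*.
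\]
Apply (M1) with $|D'|+\delta+1$ alphabets, and send the power sums of $\delta$ of them to $-1$. This shows that the $c_\mu$ satisfy the hypothesis of (M3). Substituting $q^{\delta/2}w$ for the last alphabet leads to the series
\[
 \Omega_1:=\sum_\mu c_\mu\,(q^{\delta/2}w)^{|\mu|},\qquad
 \Omega_2:=\sum_\mu c_\mu\frac{\Xi_\mu}{\Theta_\mu}\,(q^{\delta/2}w)^{|\mu|}.
\]
Let $\Omega_3$ be obtained from $\Omega_1$ by the substitution $(z,\alpha_i)\mapsto(z^2,\alpha_iz)$, $1\le i\le g$. Denote by $P_1$, $P_2$, and $P_3$ the coefficients at $w^\gamma$ in $(1-z)\Log\Omega_1$, $(1-z)\Log\Omega_2$, and $(1-z^2)\Log\Omega_3$. We claim that all three lie in $F[z^{\pm1}]$ and agree at $z=1$.

We have seen that $P_1\in F[z^{\pm1}]$. The substitution commutes with Adams operations, so it takes $P_1$ to $P_3$, and it is trivial at $z=1$. This settles $P_3$. For $P_2$, apply (M3) to the functions $f^{(k)}$ of (M2). The coefficient at $w^\gamma u^k$ in the resulting series has total degree at most $C-k$ in the $\alpha_i$, with $C$ independent of $k$. So we may set $u=1$, working with series in the $\alpha_i^{-1}$. We find that the coefficient of $P_2-P_1$ at each monomial in the $\alpha_i$ lies in $(1-z)\Q(q^{\frac12})[z^{\pm1}]$. By (M2), only finitely many monomials occur. The claim follows.

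Next we identify the images of these series under $\phi$. We have
\[
 T_\mu^{\,\delta}q^{\delta|\mu|/2}=(-q^{\frac12})^{\delta\langle\mu,\mu\rangle}z^{\delta n(\mu')}.
\]
By Lemma~\ref{lm:phi}(ii), $\Omega_2$ has coefficients in $K_g[q^{\frac12}][[z]]$, and $\phi(\Omega_2)$ is the image of~\eqref{eq:Sch}. In $\Omega_3$, a box contributes to the numerator of $\Theta_\mu$ the factor
\[
 \prod_{i=1}^g(z^{2a+1}-\alpha_i^{-1}q^{l+1})(z^{2a+1}-\alpha_iq^l)=q^{g(2l+1)}L(z^{2a+1}q^{-l-1}).
\]
Since $\sum_\Box(2l+1)=\langle\mu,\mu\rangle$, the series $\Omega_3$ also has coefficients in $K_g[q^{\frac12}][[z]]$, and $\phi(\Omega_3)$ is~\eqref{eq:Omega}.

By Lemma~\ref{lm:phi}(i), $P_2$ and $P_3$ lie in $K_g[q^{\frac12}][[z]]$. By the claim they are therefore polynomials over $K_g[q^{\frac12}]$ with $P_2(1)=P_3(1)$. Thus $\HH_\gamma=\phi(P_3)$ is a polynomial. The image of $\sum_dB_{\gamma,d}z^{-d}$ is $\phi(P_2)/(1-z)$, whose coefficients are eventually equal to $\phi(P_2(1))=\HH_\gamma(1)$.
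\end{proof}

\section{Proof of the main theorem}
By Proposition~\ref{pr:Stable} the $\HH_\gamma$ are polynomials, and by Theorem~\ref{th:InMot} the stack $\cM$ is of finite type. Map the formula of Theorem~\ref{th:InMot} to $\sMot(\kk)$; this map commutes with $\Exp$. The coefficient at $w^{\gamma'}$ depends only on the terms with $(\gamma,d)\in\Sigma$ and $\gamma\le\gamma'$, and there are finitely many of them. For large $N$, Proposition~\ref{pr:Stable} replaces $B_{\gamma,\,d-N\rk\gamma}$ by $\HH_\gamma(1)$ in each of these terms. This proves Theorem~\ref{th:Main}.\qed

\end{document}
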